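\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\title[The Skolem-Mahler-Lech theorem for ideal inclusions]
{A short algebraic proof of the Skolem-Mahler-Lech theorem for ideal inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of a theorem of Bell and Lagarias: for an
automorphism $\sigma$ and ideals $I,J$ of a finitely generated commutative
algebra over a field of characteristic zero, the integers $n$ with
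$\sigma^n(I)\supseteq J$ form finitely many residue classes together with a
finite set. The proof uses division of polynomials and four textbook facts of
commutative algebra. It needs no $p$-adic embedding, no analytic functions and
no reduction to a smooth ambient space. The same argument applies to
automorphisms and unramified endomorphisms of arbitrary schemes of finite type
over such a field.
\end{abstract}

\maketitle

\section{Introduction}

The Skolem-Mahler-Lech theorem and its dynamical generalizations are usually
proved by interpolating an orbit with a $p$-adic analytic function. When points
are replaced by ideals, most of the effort goes into reaching a setting where
such a function is available. The object of this paper is to show that one can
work directly in a finitely generated subring of the given algebra, using only
finite sums. All rings are commutative with identity, and $\NN=\{0,1,2,\dots\}$.

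\subsection{The Skolem-Mahler-Lech theorem}

In characteristic zero, the zero set of a linear recurrence sequence consists of
finitely many arithmetic progressions and a finite set. This was proved by
Skolem \cite{Sk34} in 1934 over $\QQ$, by Mahler \cite{Mah35} in 1935 over
number fields, and by Lech \cite{Le53} in 1953 in general. We use the
terminology of \cite{BL15} for the conclusion.

\begin{defi}\label{def:sml}
A set $S\subseteq\ZZ$ has the \emph{two-sided SML property} if it is the union
of a finite set and finitely many progressions $a+d\ZZ$. The \emph{one-sided SML
property} for $S\subseteq\NN$ is defined in the same way, with progressions
$a+d\NN$.
\end{defi}

Both properties are preserved by finite unions and finite intersections, and the
first is preserved by $n\mapsto -n$.

In 2006 Bell \cite{Be06} proved the two-sided SML property for the times at
which the orbit of a point, under an automorphism of an affine variety, visits a
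subvariety. In 2010 Bell, Ghioca and Tucker \cite{BGT10} proved the one-sided
analogue for \'etale endomorphisms of quasiprojective varieties.

\subsection{Main result}

We give a new proof of the main theorem of Bell and Lagarias \cite{BL15}, which
passes from points to arbitrary ideals.

\begin{thm}[SML theorem for ideal inclusions]\label{thm:main}
Let $\sigma$ be a $K$-algebra automorphism of a finitely generated commutative
algebra $A$ over a field $K$ of characteristic zero. For all ideals $I,J$ of
$A$, the set
\[
S(I,J):=\{n\in\ZZ:\ \sigma^n(I)\supseteq J\}
\]
has the two-sided SML property.
\end{thm}

The proof in \cite{BL15} lifts $\sigma$ to a polynomial ring by a theorem of
Srinivas \cite{Sr91}, embeds the coefficients in $\ZZ_p$, and reduces to ideals
of finite codimension by an argument of Amitsur. It then constructs an analytic
arc by successive approximation and applies Strassman's theorem.

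The shortest earlier route known to us is through the work of Lesieutre and Litt
\cite[Theorem 1.1]{LL19}, who treat closed subschemes of a smooth variety under
an \'etale endomorphism. They use a smooth model over a $p$-adic ring, power
series coordinates on its completed local rings, Poonen's interpolation theorem
\cite{Poo14}, and the finiteness of the zero set of a $p$-adic analytic
function. A singular or non-reduced algebra $A$ requires a further step, such as
the theorem of Srinivas. Versions of the analytic method for affinoid algebras
appear in \cite{BSS17} and \cite[\S8]{Xie23}.

Our proof runs as follows. The theorem reduces to a question about the zeros of
one sequence $f(n)$ in a Noetherian local ring $(C,\fn)$ with finite residue
field. Given $c$, the pigeonhole principle splits $f$ along arithmetic
progressions into sequences whose $k$-th differences $a_k$ lie in $\fn^{ck}$. If
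such a sequence has $r$ zeros, each of its values is an integer combination of
the $a_k/k!$ with $k\ge r$ (Lemma \ref{lem:zeros}). For suitable $c$, the
Artin-Rees lemma places these values in $\fn^r$ (Lemma \ref{lem:denom}). So a
sequence with infinitely many zeros vanishes.

Several of these ideas come from earlier work. Expanding
$\tau^n=(1+\Delta)^n$ and estimating the powers of $\Delta$ is Poonen's method
\cite{Poo14}. Hansel \cite{Han86} replaced Strassman's theorem by a divisibility
argument with polynomials in the case of linear recurrences, and Lemma
\ref{lem:zeros} is a form of that idea. Lesieutre and Litt \cite[\S3]{LL19} test
an inclusion at one closed point for each associated point, using Krull's
theorem, as we do. Bass and Lubotzky \cite{BLu83} studied automorphisms through
the finite quotients of a finitely generated ring.

What we add is the use of the Artin-Rees lemma to control the denominators $k!$.
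It works in a local ring with arbitrary singularities, nilpotents and
ramification, and in every positive residue characteristic. Thus there is no
good prime, smooth model or coordinate system to find, and nothing has to be
completed. A prime $p$ still plays an essential role, and in that sense the
argument remains a form of Skolem's method.

\subsection{Scheme version of main result}

Bell and Lagarias \cite[\S1.3]{BL15} raise the question of extending their
theorem to all schemes of finite type. Since our argument is local, it gives
this extension. We write $\Phi^n(Z)\subseteq Y$ to mean that $\Phi^n|_Z$ factors
through $Y$.

\begin{thm}[SML theorem for schemes of finite type]\label{thm:scheme}
Let $X$ be a scheme of finite type over a field $K$ of characteristic zero, with
closed subschemes $Y$ and $Z$, and let $\Phi:X\to X$ be a $K$-morphism.
\begin{enumerate}
\item If $\Phi$ is an automorphism, then $\{n\in\ZZ:\Phi^n(Z)\subseteq Y\}$ has
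the two-sided SML property.
\item If $\Phi$ is unramified, then $\{n\in\NN:\Phi^n(Z)\subseteq Y\}$ has the
one-sided SML property.
\end{enumerate}
\end{thm}

For smooth varieties this is due to Lesieutre and Litt \cite{LL19}. They also
bound the periods uniformly in certain families, which we do not consider.

Sections \ref{sec:prelim}--\ref{sec:main} contain the whole proof of Theorem
\ref{thm:main}. Section \ref{sec:scheme} proves Theorem \ref{thm:scheme}, and
Section \ref{sec:examples} gives two examples.

\section{Algebraic Preliminaries}\label{sec:prelim}

\subsection{Standard facts}

The proof of Theorem \ref{thm:main} quotes the following results.

\begin{itemize}
\item[(A)] (Primary decomposition \cite[Theorem 7.13]{AM69}.) A proper ideal of
a Noetherian ring $A$ is a finite intersection of primary ideals. Here a proper
ideal $I$ is primary if every zero divisor of $A/I$ is nilpotent.

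\item[(B)] (Artin-Rees lemma \cite[Corollary 10.10]{AM69}.) For ideals $\fn,L$
of a Noetherian ring, there is an $e\ge0$ such that
$\fn^{j+e}\cap L\subseteq\fn^jL$ for all $j\ge0$.

\item[(C)] (Krull's theorem \cite[Corollary 10.20]{AM69}.) In a Noetherian local
ring with maximal ideal $\fn$, one has $\bigcap_r\fn^r=0$.

\item[(D)] (Nullstellensatz over $\ZZ$ \cite[Theorem 4.19]{Eis95}.) If $\fm$ is
a maximal ideal of a finitely generated $\ZZ$-algebra $B$, then $B/\fm$ is
finite. Hence every $B/\fm^k$ is finite.
\end{itemize}

We call a ring $C$ \emph{torsion-free} if its additive group is torsion-free. We
then regard $C$ as a subring of $C\otimes_\ZZ\QQ$.

\subsection{Zeros and denominators}

\begin{lem}\label{lem:zeros}
Let $a_0,a_1,\dots$ lie in a $\QQ$-algebra, and suppose that
\[
f(n):=\sum_{k=0}^n\binom nk a_k
\]
has $r\ge1$ distinct zeros $n_1,\dots,n_r\in\NN$. Then every value $f(n)$,
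$n\in\NN$, is a finite $\ZZ$-linear combination of the elements $a_k/k!$ with
$k\ge r$.
\end{lem}

\begin{proof}
Division in $\ZZ[z]$ by the monic polynomial $P(z)=\prod_{i=1}^r(z-n_i)$ gives
\[
z(z-1)\cdots(z-k+1)=P(z)Q_k(z)+R_k(z),\qquad \deg R_k<r,
\]
with $Q_k=0$ for $k<r$. Choose $N\ge\max(n,n_1,\dots,n_r)$. For all integers
$0\le t\le N$ we have
\[
f(t)=\sum_{k=r}^N P(t)Q_k(t)\frac{a_k}{k!}+\sum_{k=0}^N R_k(t)\frac{a_k}{k!}.
\]
The second sum is a polynomial in $t$ of degree less than $r$ that vanishes at
$n_1,\dots,n_r$. It is therefore zero, because the Vandermonde matrix of the
$n_i$ is invertible over $\QQ$. Now put $t=n$.
\end{proof}

\begin{lem}\label{lem:denom}
Let $(C,\fn)$ be a torsion-free Noetherian local ring of residue characteristic
$p>0$. There is an integer $c\ge1$ such that, inside $C\otimes_\ZZ\QQ$,
\[
C\cap\sum_{k\ge r}\frac{1}{k!}\,\fn^{ck}\ \subseteq\ \fn^r
\qquad\text{for all } r\ge1.
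\]
\end{lem}

\begin{proof}
By (B), choose $e$ with $\fn^{j+e}\cap pC\subseteq p\,\fn^j$ for all $j\ge 0$,
and put $c=e+1$. Integers prime to $p$ are units of $C$, and $p^{k+1}\nmid k!$,
so $p^k/k!\in C$. Also $ck\ge r+ek$ for $k\ge r$. Hence an element $x$ of the
left side can be written as
\[
x=\sum_{k=0}^N\frac{y_k}{p^k},\qquad y_k\in\fn^{r+ek}.
\]
Take such an expression with $N$ minimal, and suppose $N\ge1$. Since $x\in C$,
multiplying by $p^N$ shows that $y_N\in pC$. By the choice of $e$, we have
$y_N=py$ with $y\in\fn^{r+e(N-1)}$. We can then drop the last term and add $y$
to $y_{N-1}$, contrary to minimality. So $N=0$ and $x=y_0\in\fn^r$.
\end{proof}

\section{Local Vanishing Theorem}\label{sec:local}

The next result takes the place of both the analytic arc theorem and Strassman's
theorem.

\begin{thm}[Local vanishing theorem]\label{thm:local}
Let $(C,\fn)$ and $c$ be as in Lemma \ref{lem:denom}. Let $\varphi:B\to C$ be a
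ring homomorphism, put $\fm=\varphi^{-1}(\fn)$, and let $\tau$ be a ring
endomorphism of $B$ such that
\begin{equation}\label{eq:close}
\tau(x)\equiv x\pmod{\fm^{c+1}}\qquad\text{for all }x\in B.
\end{equation}
Then for each $b\in B$ the set $\{n\in\NN:\varphi(\tau^n(b))=0\}$ is finite or
equal to $\NN$. If $\tau$ is an automorphism, the same holds with $\ZZ$ in place
of $\NN$.
\end{thm}

\begin{proof}
The additive map $\Delta=\tau-\mathrm{id}$ satisfies
$\Delta(\fm^j)\subseteq\fm^{j+c}$ for all $j\ge0$. For $j=0$ this follows from
\eqref{eq:close}. For $j\ge1$ and $x_1,\dots,x_j\in\fm$, expanding the product
gives
\[
\Delta(x_1\cdots x_j)=\prod_{i=1}^j(x_i+\Delta x_i)-\prod_{i=1}^j x_i
\ \in\ \fm^{j+c},
\]
and these products generate $\fm^j$ additively. It follows that
$a_k:=\varphi(\Delta^kb)$ lies in $\fn^{ck}$. Since $\tau=\mathrm{id}+\Delta$,
\[
\varphi(\tau^n(b))=\sum_{k=0}^n\binom nk a_k\qquad(n\in\NN).
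\]
Lemmas \ref{lem:zeros} and \ref{lem:denom} now show:
\begin{quote}
$(*)$\quad if the sequence $\varphi(\tau^n(b))$ has $r$ distinct zeros, then all
its values lie in $\fn^r$.
\end{quote}
If $\tau$ is an automorphism, $(*)$ also holds for the sequence indexed by
$\ZZ$. Indeed, given $r$ zeros and an index $n$, choose an integer $m$ below all
of them and apply the one-sided statement to $\tau^m(b)$. In either case, a
sequence with infinitely many zeros takes its values in $\bigcap_r\fn^r$, which
is zero by (C).
\end{proof}

\section{Proof of Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $I\ne A$. The inclusion $\sigma^{-n}(I)\supseteq J$ holds if and
only if $\sigma^n$ maps each of finitely many generators of $J$ into each ideal
in a primary decomposition of $I$. By (A) and the remark after Definition
\ref{def:sml}, it therefore suffices to prove the two-sided SML property for
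\[
T:=\{n\in\ZZ:\ \sigma^n(b)\in I\},
\]
where $b\in A$ and $I$ is primary.

\smallskip
\emph{The ring $B$.} Choose generators $x_1=b,x_2,\dots,x_s$ of the $K$-algebra
$A$, and write each $\sigma(x_i)$ and $\sigma^{-1}(x_i)$ as a polynomial in them
over $K$. Let $B$ be the subring of $A$ generated over $\ZZ$ by the $x_i$ and
the finitely many coefficients of these polynomials. Since $\sigma$ fixes the
coefficients, it restricts to an automorphism of $B$.

\smallskip
\emph{The ring $C$.} Let $\fm$ be any maximal ideal of $B$ containing $I\cap B$.
Let $(C,\fn)$ be the localization of $\overline B=B/(I\cap B)$ at $\fm$, and let
$\varphi:B\to C$ be the natural map, so that $\varphi^{-1}(\fn)=\fm$. As a
subring of the $K$-algebra $A/I$, the ring $\overline B$ is torsion-free and all
its zero divisors are nilpotent. Hence $C$ is torsion-free, and no zero divisor
is inverted in forming it. In particular
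\[
\ker\varphi=I\cap B.
\]
The ring $C$ is Noetherian, and its residue field is finite by (D). Let $c$ be
given by Lemma \ref{lem:denom}.

\smallskip
\emph{The automorphism $\tau$.} Let $\pi:B\to B/\fm^{c+1}$ be the quotient map.
Its source is finitely generated and its target is finite by (D), so the
homomorphisms $\pi\circ\sigma^n$ cannot all be distinct. As $\sigma$ is
invertible on $B$, we get $\pi\circ\sigma^d=\pi$ for some $d\ge1$. Thus
$\tau=\sigma^d$ satisfies \eqref{eq:close}.

\smallskip
For $0\le j<d$, we have $j+dn\in T$ if and only if
$\varphi(\tau^n(\sigma^j(b)))=0$. By Theorem \ref{thm:local}, each class
$j+d\ZZ$ either lies in $T$ or meets $T$ in a finite set.
\end{proof}

\section{Scheme Case}\label{sec:scheme}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
We treat both parts together, with $n$ ranging over $\ZZ$ in (1) and over $\NN$
in (2). The data $X,Y,Z,\Phi$ have models of finite type over a finitely
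generated subring $R\subseteq K$, in which $Y$ and $Z$ are closed subschemes and
$\Phi$ is still an automorphism, respectively unramified
\cite[8.8.2, 8.10.5, 17.7.8]{EGA}. After inverting a nonzero element of $R$, the
model of $Z$ is flat over $R$ \cite[6.9.1]{EGA}. We now use the same letters for
the models.

Let $\cJ_n\subseteq\cO_Z$ be the ideal generated by the pullback of the ideal of
$Y$ along $\Phi^n|_Z$. By flatness, $\cO_Z\to\cO_Z\otimes_RK$ is injective, so
the set in the theorem is $\{n:\cJ_n=0\}$. Choose a closed point in the closure
of each of the finitely many associated points of $Z$. The support of a nonzero
coherent ideal of $\cO_Z$ is closed and contains an associated point, so it
contains a chosen point. It therefore suffices to prove the SML property for
$\{n:(\cJ_n)_z=0\}$, where $z\in Z$ is one closed point.

The Noetherian local ring $C=\cO_{Z,z}$ is torsion-free, being flat over $R$,
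and its residue field $\kappa$ is finite. Take $c$ from Lemma \ref{lem:denom}.
Since $X(\kappa)$ is finite, the sequence $\Phi^n(z)$ is eventually periodic,
say with period $\ell$. In case (1) it is periodic. Apart from finitely many
indices in case (2), the range of $n$ is thus covered by finitely many
progressions $j+\ell n$ for which $x=\Phi^j(z)$ is fixed by $\Phi^\ell$.

Fix such a $j$, and let $(B,\fm)$ be the local ring $\cO_{X,x}$. The maps
$\Phi^j|_Z$ and $\Phi^\ell$ induce local homomorphisms $\varphi:B\to C$ and
$\rho:B\to B$. If $b_1,\dots,b_s$ generate the ideal of $Y$ in $B$, then the
elements $\varphi(\rho^n(b_i))$ generate $(\cJ_{j+\ell n})_z$.

The field $B/\fm$ embeds in $\kappa$, so it is finite and $\rho$ is bijective on
it. Since $\Phi^\ell$ is unramified, $\rho(\fm)B=\fm$. Hence $\rho$ is
surjective on each $\fm^k/\fm^{k+1}$, and so it permutes the finite ring
$B/\fm^{c+1}$. Some power $\tau=\rho^d$ with $d\ge1$ therefore satisfies
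\eqref{eq:close}, and in case (1) $\tau$ is an automorphism. Theorem
\ref{thm:local}, applied to the elements $\rho^m(b_i)$ with $0\le m<d$, shows
that each set $\{n:\varphi(\rho^n(b_i))=0\}$ has the SML property. Intersecting
over $i$ and taking the union over the progressions completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the exponent $c$ in Theorem \ref{thm:local} must
depend on the ring $C$, and not only on $p$.

\begin{exam}
Let $\zeta$ be a primitive $p^{s+1}$-th root of unity, and put
$\omega=\zeta^{p^s}$. Let $B=\ZZ[\zeta][x]$, and let $C$ be the localization of
$\ZZ[\zeta]$ at $(1-\zeta)$. Define $\ZZ[\zeta]$-algebra maps by $\varphi(x)=1$
and $\tau(x)=\omega x$. Since $1-\omega$ is a unit multiple of
$(1-\zeta)^{p^s}$, the automorphism $\tau$ is congruent to the identity modulo
$\fm^{p^s}$. Yet $\varphi(\tau^n(x-1))=\omega^n-1$ vanishes exactly when
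$p\mid n$. So this ring requires $c\ge p^s$.
\end{exam}

The second example is due to Lech \cite{Le53}, and is stated in terms of ideals
in \cite[\S6]{BL15}. It shows that characteristic zero is needed.

\begin{exam}
Let $A=\mathbb{F}_p(t)[x,y]$, with $\sigma(x)=tx$ and $\sigma(y)=(1+t)y$, and
let $I=(x-1,y-1)$. For $n\ge1$ we have $\sigma^n(y-x-1)\in I$ if and only if
$(1+t)^n=1+t^n$, that is, if and only if $n$ is a power of $p$. The rings $B$
and $C$ of Section \ref{sec:main} can still be formed, but $C$ is not
torsion-free, so the division by $k!$ in Section \ref{sec:prelim} is
unavailable.
\end{exam}

\end{document}
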